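\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title{\bf Ownership transfer with expert advice:\\ Short proofs without characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The owner of an asset may sell it to one of two bidders or keep it, and consults an expert before deciding. The bidders can be charged, but the expert cannot. Caragiannis, Filos-Ratsikas, Nath, and Voudouris determined how well truthful mechanisms approximate the social welfare in this setting, for each of five classes: ordinal, bid-independent, expert-independent, always-sell, and deterministic mechanisms. They also proved a lower bound of $1.14078$ for all truthful mechanisms. We give a simpler, self-contained proof of all these results. Four of the tight ratios come from a single $2\times 2$ game. The remaining two lower bounds come from a single incentive constraint, applied repeatedly. No characterization of truthfulness is needed, and the general lower bound improves to $1.156$ as a by-product.
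\end{abstract}

\section{Introduction}\label{sec:intro}
Payments are the standard way to make participants reveal their values. When every participant can be charged, the VCG mechanism is truthful and maximizes the social welfare. When nobody can be charged, one usually settles for a truthful mechanism that approximates the optimum \citep{PT09}. Many decisions fall between these extremes. In a privatization, for example, the prospective buyers offer money, while the advisor who speaks for the public has only an opinion to offer.

\citet{CFNV} introduced a basic model of such \emph{hybrid social choice}, with one item, two bidders, and one expert. Their main result is a classification: for five natural classes of truthful mechanisms they find the best approximation ratio, and they complement this with a lower bound for arbitrary truthful mechanisms. Their proof separates four kinds of misreports, characterizes the mechanisms that resist them, and then optimizes over each class. The purpose of this paper is to reach the same conclusions with much less work.

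\subsection{Our contribution and techniques}
We prove the whole classification, which is stated in Table~\ref{tab:results}. It consists of the nine theorems of \citet{CFNV}. All comparisons and statement numbers refer to the arXiv version of that paper.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
class of mechanisms & best possible ratio & proved here & originally\\
\hline
ordinal & $3/2$ & Theorem~\ref{thm:ordinal} & Theorems 3, 4\\
bid-independent & $\frac{1+3\tau}{1+\tau}\approx 1.377$ & Theorems~\ref{thm:bim}, \ref{thm:bim-lower} & Theorems 7, 8\\
expert-independent & $7-4\sqrt2\approx 1.343$ & Theorem~\ref{thm:eim} & Theorem 11\\
always-sell & $5/4$ & Theorems~\ref{thm:R}, \ref{thm:sell} & Theorems 14, 15\\
deterministic & $\phi\approx 1.618$ & Theorems~\ref{thm:R}, \ref{thm:det} & Theorems 14, 17\\
all mechanisms & at least $1.156$ & Theorem~\ref{thm:lower} & Theorem 16 ($1.14078$)\\
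\hline
\end{tabular}
\caption{The main result. Here $\tau\in(0,1)$ solves $2\tau=e^{\tau-1}$, and $\phi=(1+\sqrt5)/2$.}\label{tab:results}
\end{table}

The original argument rests on eight lemmas. Apart from Myerson's payment formula, we use two, each with a proof of a few lines. The savings have three sources.
\begin{itemize}
\item \emph{One game for four classes.} For ordinal, expert-independent, always-sell, and deterministic mechanisms, all that matters is the range of the ratio between the welfare of the two possible sales. Once this range is known, Lemma~\ref{lem:balance} gives both the upper and the lower bound.

\item \emph{One misreport for the two harder lower bounds.} Lemma~\ref{lem:drift} uses only that the expert does not gain by slightly understating her middle value. It replaces the integral characterization of truthfulness, the comparison with the solution of an auxiliary differential equation, and two weighted sums of four inequalities each. It also yields the stronger constant in the last row of the table.

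\item \emph{Sorted lotteries.} The optimal bid-independent mechanism offers the expert the permutations of a one-parameter family of sorted lotteries. Its truthfulness thus follows from the rearrangement inequality and one derivative, with no case analysis of swaps.
\end{itemize}

\subsection{Related work}
The closest work is that of \citet{CFNV}, and we know of no other proof of their results. The model, the five tight constants, and the mechanisms BOM, EOM, BIM, $R$, and $D$ are theirs. Our hard profiles are theirs or small variations of theirs. The two terms in Lemma~\ref{lem:balance} appear in their paper separately for each class, for instance in their Lemmas 9 and 13. The welfare constraints behind Theorems~\ref{thm:bim} and~\ref{thm:bim-lower} are also the ones they use. What we add is the common treatment of the classes, the direct arguments for the expert's side, an optimal expert-independent mechanism given by a single formula, and the improved general bound.

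Our tools are standard. The payments are those of \citet{Myerson81}. Viewing a truthful mechanism for one participant as a menu from which she picks her favorite entry is classical. \citet{FT10} study truthful lotteries for a single participant, and \citet{FK12} give a general account of the link between truthfulness, convexity, and scoring rules. The proof of Lemma~\ref{lem:drift} is a one-sided envelope argument followed by a discrete Gr\"onwall iteration.

\subsection{Roadmap}
Section~\ref{sec:prelim} contains the model and the lemmas. Sections~\ref{sec:ordinal}, \ref{sec:bim}, and~\ref{sec:eim} treat ordinal, bid-independent, and expert-independent mechanisms. Section~\ref{sec:both} treats mechanisms that listen to both sides, and Section~\ref{sec:lower} gives the lower bounds that need no informational restriction. Section~\ref{sec:open} concludes. The appendix concerns a point in the definition of bid-independence and is not needed for Table~\ref{tab:results}.

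\section{Preliminaries}\label{sec:prelim}
There are three \emph{options}: selling to bidder $A$, selling to bidder $B$, and not selling, denoted by $\oslash$. The bidders have values $w_A,w_B\ge0$ for the item. The expert has a value $v(o)$ for each option $o$. In decreasing order, her values are $1,x,0$ for some $x\in[0,1]$, which we call her \emph{middle value}. A \emph{profile} is a pair $(v,w)$. The \emph{social welfare} of an option is
\[
\SW(o)=v(o)+b(o),\qquad\text{where } b(\oslash)=0 \text{ and } b(i)=\frac{w_i}{\max\{w_A,w_B\}} \text{ for } i\in\{A,B\}.
\]
We read $0/0$ as $1$ and write $\OPT=\max_o\SW(o)$.

A mechanism maps the reported profile to a lottery over the options and to payments for the bidders. The expert's utility is her expected value for the outcome. A bidder's utility is her value times her winning probability, minus her expected payment. The mechanism is \emph{truthful} if reporting the truth maximizes the utility of each participant, whatever the others report.

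The \emph{loss} of a mechanism on a profile is $1-\mathbb{E}[\SW]/\OPT$. Its \emph{approximation ratio} is the supremum of $\OPT/\mathbb{E}[\SW]$ over all profiles. Hence a worst-case loss of $\lambda$ corresponds to a ratio of $1/(1-\lambda)$.

\subsection{Balancing the two possible mistakes}
Let $H$ be the high-bidder and $L$ the low-bidder, so that $b(H)=1$ and $b(L)=y\in[0,1]$. Ties, among the bids or among the expert's values, are broken in the order $A,B,\oslash$. We write the expert's values as $(h,\ell,n)=(v(H),v(L),v(\oslash))$ and put
\[
z=\frac{\SW(L)}{\SW(H)}=\frac{\ell+y}{h+1}.
\]
Selling to $L$ is a mistake when $z<1$, and not selling to $L$ is a mistake when $z>1$. The first lemma weighs one against the other.

\begin{lemma}\label{lem:balance}
Let $0\le z_0\le 1\le z_1$, and put $\alpha=1-z_0$ and $\beta=1-1/z_1$.
\begin{enumerate}
\item[(a)] On any profile with $z\in[z_0,z_1]$, selecting $L$ with probability $c$ and $H$ otherwise has loss at most $\max\{c\alpha,(1-c)\beta\}$.
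\item[(b)] Suppose a mechanism selects $L$ with the same probability $c$ throughout a set of profiles on which $\inf z=z_0$ and $\sup z=z_1$. Then its worst-case loss is at least $\max\{c\alpha,(1-c)\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\SW(H)\ge1\ge\SW(\oslash)$, we have $\OPT=\SW(H)\max\{1,z\}$. The lottery in (a) therefore has loss $c(1-z)$ if $z\le1$, and $(1-c)(1-1/z)$ if $z\ge1$. Moving probability from $H$ to $\oslash$ cannot reduce the loss. Both parts follow by taking the supremum over $z$.
\end{proof}

One of the two terms increases with $c$ and the other decreases, so the best $c$ makes them equal. If $\alpha+\beta>0$, then
\begin{equation}\label{eq:game}
\min_{c\in[0,1]}\max\{c\alpha,(1-c)\beta\}=\frac{\alpha\beta}{\alpha+\beta},\qquad\text{attained at } c=\frac{\beta}{\alpha+\beta}.
\end{equation}

\subsection{Two facts about truthfulness}
On the bidders' side, we need only that monotonicity is sufficient. All our mechanisms use the following payments.

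\begin{lemma}[\citealp{Myerson81}]\label{lem:myerson}
Fix the other reports, and suppose that a bidder's winning probability $q(w)$ is non-decreasing in her bid $w$. If she is charged $wq(w)-\int_0^wq(t)\ud t$, then bidding her value maximizes her utility.
\end{lemma}

\begin{proof}
If her value is $w$, bidding $w'$ lowers her utility by $\int_{w'}^{w}(q(t)-q(w'))\ud t\ge0$.
\end{proof}

On the expert's side, a welfare guarantee forces her utility to keep pace with her middle value. Since her utility never exceeds $1$, this limits the guarantee.

\begin{lemma}\label{lem:drift}
Consider a truthful mechanism with approximation ratio $1/r$, and fix the bids $(1,y)$ with $0\le y<1$. Let $U(x)$ be the utility of a truthful expert with values $(h,\ell,n)=(x,1,0)$. Then, for every $x\in[0,1]$,
\[
1-r\ \ge\ \bigl(U(x)-rx\bigr)\exp\Bigl(-\int_x^1k(t)\ud t\Bigr),\qquad\text{where } k(t)=\frac{1+y}{1-ty}.
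\]
\end{lemma}

\begin{proof}
Put $Z(t)=U(t)-rt$. Let $f$ and $g$ be the probabilities of $H$ and $L$ on the report $(t,1,0)$, so that $Z(t)=g+t(f-r)$. Since $\OPT\ge1+t$, we have $(1+y)g+(1+t)f\ge r(1+t)$, which rearranges to $f-r\ge-k(t)Z(t)$. An expert with values $(t+\delta,1,0)$, where $0\le\delta\le1-t$, could report $(t,1,0)$. Hence
\begin{equation}\label{eq:step}
Z(t+\delta)\ \ge\ g+(t+\delta)(f-r)\ =\ Z(t)+\delta(f-r)\ \ge\ \bigl(1-\delta k(t)\bigr)Z(t).
\end{equation}
Go from $x$ to $1$ in $m$ equal steps. As $k$ is continuous on $[0,1]$, the factors $1-\delta k(t)$ are positive for large $m$, and their product tends to $\exp(-\int_x^1k(t)\ud t)$. Finally, $Z(1)\le1-r$.
\end{proof}

\section{Warmup: Ordinal mechanisms}\label{sec:ordinal}
The lottery of an \emph{ordinal} mechanism depends only on the order of the bids and the order of the expert's values. Mechanism BOM selects $H$ with probability $2/3$ and $L$ with probability $1/3$. Mechanism EOM gives these probabilities to the expert's first and second option.

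\begin{theorem}\label{thm:ordinal}
BOM and EOM are truthful and have approximation ratio $3/2$. No ordinal mechanism does better.
\end{theorem}

\begin{proof}
BOM ignores the expert and is monotone in each bid. EOM ignores the bids, and a misreport can only permute probabilities that are already in the expert's preferred order. So both are truthful.

Every profile has $z\in[0,2]$, which gives $\alpha=1$ and $\beta=1/2$. By Lemma~\ref{lem:balance}(a), BOM has loss at most $1/3$. The same calculation with $v$ and $b$ exchanged applies to EOM.

Conversely, consider the profiles with bids $(1,t)$ and expert values $(0,t,1)$, for $t\in(0,1)$. An ordinal mechanism cannot tell them apart, and $z=2t$ ranges over $(0,2)$. By Lemma~\ref{lem:balance}(b) and~\eqref{eq:game}, the worst-case loss is at least $1/3$.
\end{proof}

\section{Bid-independent mechanisms}\label{sec:bim}
As in Section 4 of \citet{CFNV}, a mechanism is \emph{bid-independent} if the probabilities of the expert's first, second, and third option are functions of her middle value alone. Let $\tau\approx0.232$ be the solution of $2\tau=e^{\tau-1}$ in $(0,1)$. In terms of the Lambert function, $\tau=-W(-\frac1{2e})$.

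Mechanism BIM corresponds to equality in Lemma~\ref{lem:drift} for $y=0$ and $x\ge\tau$. Put $r=\frac{1+\tau}{1+3\tau}\approx0.726$ and $\zeta(t)=(1-r)e^{1-t}$, and define
\begin{equation}\label{eq:curve}
\Lambda(t)=\bigl(g(t),f(t),\eta(t)\bigr)=\bigl((1+t)\zeta(t),\ \ r-\zeta(t),\ \ 1-r-t\zeta(t)\bigr).
\end{equation}
On middle value $x$, BIM selects the expert's first, second, and third option with the probabilities $\Lambda(\max\{x,\tau\})$.

\begin{theorem}\label{thm:bim}
BIM is truthful and has approximation ratio at most $\frac{1+3\tau}{1+\tau}$.
\end{theorem}

\begin{proof}
The entries of $\Lambda(t)$ sum to $1$. They are monotone on $[0,1]$, since $g'=-t\zeta$, $f'=\zeta$, and $\eta'=-(1-t)\zeta$. Using $\zeta(\tau)=\frac1{1+3\tau}$, we find
\[
\Lambda(\tau)=\Bigl(r,\frac{1-r}2,\frac{1-r}2\Bigr)\qquad\text{and}\qquad\Lambda(1)=(2-2r,\ 2r-1,\ 0).
\]
As $r\le3/4$, it follows that $r\ge g\ge f\ge\eta\ge0$ on $[\tau,1]$.

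The bids are ignored, and any report of the expert yields a permutation of some $\Lambda(t)$ with $t\in[\tau,1]$. By the rearrangement inequality, this is worth at most $g(t)+xf(t)$ to an expert with middle value $x$. The derivative of this expression in $t$ is $(x-t)\zeta(t)$, so it is largest at $t=\max\{x,\tau\}$. This is what she gets by telling the truth.

For the ratio, let $t=\max\{x,\tau\}$. The expert's first option has welfare at least $1$ and her third has welfare at most $1$, so one of her first two options is optimal. If the second is optimal, then $\OPT\le1+t$ and
\[
\mathbb{E}[\SW]-r\,\OPT\ \ge\ g(t)-(r-f(t))\,\OPT\ =\ (1+t-\OPT)\,\zeta(t)\ \ge\ 0.
\]
If the first is optimal, then $\OPT\le2$ gives
\[
\mathbb{E}[\SW]-r\,\OPT\ \ge\ xf(t)-(r-g(t))\,\OPT\ \ge\ xf(t)-2(r-g(t)).
\]
For $x\le\tau$, the right-hand side is non-negative because $g(\tau)=r$. For $x\ge\tau$ we have $t=x$, and its derivative in $x$ is $r-g(x)\ge0$, so it stays non-negative.
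\end{proof}

The matching lower bound needs only a starting point for Lemma~\ref{lem:drift}.

\begin{theorem}\label{thm:bim-lower}
Every truthful bid-independent mechanism has approximation ratio at least $\frac{1+3\tau}{1+\tau}$.
\end{theorem}

\begin{proof}
Let the ratio be $1/r$, and fix the bids $(1,0)$. On the report $(1,0,0)$, only $H$ has positive welfare, so $H$ is selected with some probability $p\ge r$. One of the other two options has probability at least $(1-p)/2$. An expert who values $H$ at $1$ and that option at $\tau$ could make this report. Her truthful utility is $U(\tau)$, as it depends only on her middle value. Therefore
\[
U(\tau)\ \ge\ p+\tau(1-p)/2\ \ge\ r+\tau(1-r)/2.
\]
Lemma~\ref{lem:drift} with $y=0$ and $x=\tau$, together with $e^{\tau-1}=2\tau$, gives
\[
1-r\ \ge\ 2\tau\bigl(U(\tau)-r\tau\bigr)\ \ge\ \tau^2+r(2\tau-3\tau^2).
\]
That is, $(1-\tau)(1+\tau)\ge r(1-\tau)(1+3\tau)$.
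\end{proof}

\section{Expert-independent mechanisms}\label{sec:eim}
The lottery of an \emph{expert-independent} mechanism depends only on the bids. Once the bids are fixed, $z$ ranges from $y/2$, at expert values $(1,0,0)$, to $1+y$, at $(0,1,0)$. Thus $\alpha=1-y/2$ and $\beta=y/(1+y)$. The \emph{balanced mechanism} plays the solution of~\eqref{eq:game}: it selects $L$ with probability
\[
c(y)=\frac{\beta}{\alpha+\beta}=\frac{2y}{2+3y-y^2},
\]
and $H$ otherwise.

\begin{theorem}\label{thm:eim}
The balanced mechanism is truthful and has approximation ratio $7-4\sqrt2$. No expert-independent mechanism does better.
\end{theorem}

\begin{proof}
As $y$ grows, $\alpha$ decreases to $1/2$ and $\beta$ increases to $1/2$, so $c(y)$ increases to $1/2$. A bidder who raises her bid first wins with probability $c(y)\le1/2$ while $y$ grows, and then with probability $1-c(y)\ge1/2$ while $y$ shrinks. Hence Lemma~\ref{lem:myerson} applies. The expert is ignored, so the mechanism is truthful.

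By Lemma~\ref{lem:balance} and~\eqref{eq:game}, the mechanism has the least worst-case loss in its class for each pair of bids. The corresponding ratio is
\[
\frac1{1-\alpha c(y)}=\frac{2+3y-y^2}{2+y}=7-(2+y)-\frac8{2+y}\ \le\ 7-4\sqrt2
\]
by the AM--GM inequality, with equality at $y=2\sqrt2-2$.
\end{proof}

The mechanism EIM of \citet{CFNV} fits the same picture. With $\lambda=1-1/(7-4\sqrt2)$, it sets $c\alpha=\lambda$ for $y\le2\sqrt2-2$ and $(1-c)\beta=\lambda$ for larger $y$. Raising one term from the balanced value to $\lambda$ lowers the other, so its loss is $\lambda$ as well. Its function $c$ is continuous and increases to $1-2\lambda<1/2$, so it is truthful for the same reason.

\section{Mechanisms that use both sides}\label{sec:both}
Let $c:[0,1]\to[0,1]$ be non-decreasing. The \emph{template} of \citet{CFNV} asks the expert only which of $A$ and $B$ she prefers. If her preferred bidder is $H$, then $H$ wins. If it is $L$, then $L$ wins with probability $c(y)$, and $H$ wins otherwise. Mechanism $R$ uses $c(y)=4y/5$. The deterministic mechanism $D$ uses $c(y)=0$ for $y<1/\phi$ and $c(y)=1$ for $y\ge1/\phi$. Both \emph{always sell}, that is, they never select $\oslash$.

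\begin{theorem}\label{thm:R}
$R$ and $D$ are truthful, with approximation ratios at most $5/4$ and $\phi$, respectively.
\end{theorem}

\begin{proof}
Naming a bidder can only raise that bidder's chance at the expense of the other, so the expert names the one she prefers. The named bidder's winning probability is non-decreasing in her own bid and non-increasing in the rival bid. The rival wins with the remaining probability, so Lemma~\ref{lem:myerson} applies to both.

If $H$ is named, then $h\ge\ell$ and $H$ is optimal. If $L$ is named, then $\ell\ge h$, and so $y\le z\le1+y$. By Lemma~\ref{lem:balance}(a), the loss is at most
\begin{equation}\label{eq:template}
\max\Bigl\{c\,(1-y),\ (1-c)\,\frac y{1+y}\Bigr\},
\end{equation}
where $c=c(y)$. For $R$, both terms are at most $1/5$, since both inequalities reduce to $(2y-1)^2\ge0$. For $D$, the bound is $y/(1+y)$ if $y<1/\phi$ and $1-y$ otherwise. Since $1+1/\phi=\phi$, it is at most $1-1/\phi$.
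\end{proof}

For the lower bounds, let $S_y$ be the set of profiles with bids $(1,y)$ and expert values $(0,t,1)$, for $t\in(0,1)$. On $S_y$, the quantity $z=t+y$ ranges over $(y,1+y)$. By Lemma~\ref{lem:balance}(b), a mechanism that selects $L$ with a constant probability $c$ on $S_y$ has worst-case loss at least~\eqref{eq:template}.

\begin{theorem}\label{thm:sell}
Every truthful mechanism that always sells has approximation ratio at least $5/4$.
\end{theorem}

\begin{proof}
Since $\oslash$ is never selected, each expert in $S_{1/2}$ simply wants to maximize the probability of $L$. By truthfulness, this probability is a constant $c$ on $S_{1/2}$. The worst-case loss is thus at least $\max\{c/2,(1-c)/3\}\ge1/5$.
\end{proof}

\section{Unconditional lower bounds}\label{sec:lower}
We now drop all restrictions on the mechanism and use Lemma~\ref{lem:drift} a second time.

\begin{theorem}\label{thm:lower}
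Every truthful mechanism has approximation ratio at least $1+\frac14\left(\frac89\right)^4>1.156$.
\end{theorem}

\begin{proof}
Let the ratio be $1/r$, and fix the bids $(1,1/3)$. Let $f$ and $g$ be the probabilities of $H$ and $L$ on the report $(0,1,0)$. The welfare guarantee reads $\frac43g+f\ge\frac43r$, that is, $g+\frac34f\ge r$. The left-hand side is what an expert with values $(3/4,1,0)$ would get from this report, so $U(3/4)\ge r$. By Lemma~\ref{lem:drift},
\[
1-r\ \ge\ \frac r4\exp\Bigl(-\int_{3/4}^1\frac{4}{3-t}\ud t\Bigr)=\frac r4\Bigl(\frac89\Bigr)^4.\qedhere
\]
\end{proof}

The original bound corresponds to a single step of~\eqref{eq:step}. Starting from $U(\frac1{1+y})\ge r$ and jumping directly to $1$ gives the ratio $1+y(1-y-y^2)/(1+y)$, which is about $1.14078$ at $y=0.297$.

It remains to show that $D$ is optimal among deterministic mechanisms.

\begin{theorem}\label{thm:det}
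Every truthful deterministic mechanism has approximation ratio at least $\phi$.
\end{theorem}

\begin{proof}
For fixed bids, such a mechanism gives the expert her favorite among the options that some report can produce. All experts in $S_{1/\phi}$ have the same strict ranking, so they get the same option. Hence $L$ has a constant probability $c\in\{0,1\}$ on $S_{1/\phi}$. For either value of $c$, expression~\eqref{eq:template} at $y=1/\phi$ equals $1-1/\phi$.
\end{proof}

\section{Conclusion}\label{sec:open}
The classification of \citet{CFNV} follows from balancing two mistakes, iterating one incentive constraint, and checking one family of sorted lotteries. The best ratio of an unrestricted truthful mechanism remains open, and now lies between $1.156$ and $1.25$. By Theorem~\ref{thm:sell}, any improvement on $R$ must sometimes leave the item unsold. None of the lower bounds above uses the incentives of the bidders, and it would be interesting to know whether these incentives affect the answer at all.

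\appendix
\section{On the definition of bid-independence}
The definition in Section~\ref{sec:bim}, which is the one used in the original proof, treats the three options alike. One might hope to extend Theorem~\ref{thm:bim-lower} to every mechanism that ignores the bids, including those that notice where $\oslash$ stands in the expert's ranking. That extension is false.

\begin{theorem}
The best approximation ratio of a truthful mechanism that ignores the bids, but may distinguish the options, is $1+1/e\approx1.368$.
\end{theorem}

\begin{proof}
Suppose the ratio is $1/r$. When the expert values only $B$, the bids $(0,1)$ force $B$ to have probability at least $r$. So $U(0)\ge r$ under the bids $(1,0)$, and Lemma~\ref{lem:drift} gives $1-r\ge r/e$.

For the upper bound, use~\eqref{eq:curve} with $r=e/(1+e)<3/4$, so that $\zeta(t)=re^{-t}$ and $\Lambda(0)=(r,0,1-r)$. On $[0,1]$ we have $r\ge g\ge f\ge0$ and $1-r\ge\eta\ge0$. Let $\sigma\in(0,1)$ satisfy $f(\sigma)=\eta(\sigma)$; then $\Lambda(t)$ is sorted for $t\ge\sigma$. On middle value $x$, give the expert's first, second, and third option the probabilities
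\[
\Lambda(x)\ \text{ if $\oslash$ is third},\qquad (r,1-r,0)\ \text{ if $\oslash$ is second},\qquad \Lambda(\max\{x,\sigma\})\ \text{ if $\oslash$ is first}.
\]
Every report yields a permutation of some $\Lambda(t)$, and if $t<\sigma$ then $\oslash$ receives $\eta(t)$. We check truthfulness and welfare according to the true rank of $\oslash$.

If $\oslash$ is third, any report is worth at most $g(t)+xf(t)\le g(x)+xf(x)$. The welfare calculation of Theorem~\ref{thm:bim} applies with $0$ in place of $\tau$.

If $\oslash$ is second, the lottery $(r,1-r,0)$ is the best available, because no option ever has probability above $r$. The expert's first option maximizes the welfare and has probability $r$.

If $\oslash$ is first, put $s=\max\{x,\sigma\}$. Reports with $t\ge\sigma$ do not help, as in Theorem~\ref{thm:bim}. Reports with $t<\sigma$ are worth at most $1-r+xr$, while the truth is worth $(1+s-x)\zeta(s)+xr\ge1-r+xr$. If the expert's second option is optimal, the welfare calculation of Theorem~\ref{thm:bim} applies. Otherwise $\OPT=1$. For $x\ge\sigma$, the expert alone then contributes $r(e^{-x}+x)\ge r$. For $x<\sigma$, the options $\oslash$ and $H$ together contribute at least $1-\eta(\sigma)\ge r$.
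\end{proof}

\end{document}
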